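\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbH}{\mathbb{H}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbX}{\mathbb{X}}
\newcommand{\bbY}{\mathbb{Y}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\Ii}{\mathrm{i}}
\newcommand{\Der}{\mathrm{D}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}}
\newcommand{\pf}{\medskip\noindent\textit{Proof.} }

\title{Vector-valued modular forms with bounded denominators\\ have half-integral weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a vector-valued modular form (vvmf) for $\SL_2(\bbZ)$ of any complex weight $w$, with any multiplier whose matrix $T$ is diagonalisable. We prove that if one component has Fourier coefficients in a number field, with bounded denominators, then $w\in\frac12\bbZ$ and that component is a congruence modular form. This establishes a conjecture stated by Gannon, of which the integral weight case is the unbounded denominators theorem of Calegari, Dimitrov and Tang. The obstruction to all other weights turns out to be the metaplectic kernel of $\SL_2$. We also locate the denominators. An irrational weight or exponent puts at least half of all primes into them, and under a condition on the exponents each prime dividing the denominator of $2w$ occurs. These last two results allow the multiplier to have infinite image.
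\end{abstract}

\section{Introduction}

The modular group $\Gamma=\SL_2(\bbZ)$ carries modular forms of every complex weight $w$, for instance
\begin{equation}\label{eq:eta}
\eta(\tau)^{2w}=q^{w/12}\bigl(1-2w\,q+w(2w-3)\,q^2+\cdots\bigr)\,.
\end{equation}
It also carries many vector-valued modular forms (vvmf) of each weight. Multiplying the two Rogers--Ramanujan functions by $\eta^{2/5}$, for example, gives the weight-$\frac15$ vvmf
\begin{equation}\label{eq:RR}
\begin{pmatrix}1+\frac35q+\cdots\\[2pt] q^{1/5}\,(1-\frac25q+\cdots)\end{pmatrix}
\end{equation}
studied by Ibukiyama \cite{Ib}. The coefficients of \eqref{eq:eta} are integers when $2w\in\bbZ$, but have unbounded denominators for every other rational $w$. So do those of \eqref{eq:RR}. Could a more complicated multiplier, of large rank and perhaps of infinite image, make such denominators cancel? The question matters in conformal field theory, where torus 1-point functions supply vvmf of arbitrary rational weight.

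Gannon \cite{Ga} built a theory of vvmf which allows any weight and any multiplier. In his Section 3.6 he states two conjectures on a vvmf $\bbX$ of weight $w$ and multiplier $\rho$, whose components are linearly independent and have rational coefficients. Write $\rho_0$ for the multiplier of the weight-0 vvmf $\bbX/\eta^{2w}$.

\begin{itemize}
\item[(I)] If the denominators are bounded, then $w\in\frac12\bbZ$ and $\ker\rho_0$ is a congruence subgroup.
\item[(II)] If $\ker\rho_0$ has infinite index, then infinitely many primes divide the denominators.
\end{itemize}

In integral weight, (I) contains the conjecture of Atkin and Swinnerton-Dyer \cite{AS}. After work on character groups and on small rank (see e.g.\ \cite{KL,FM,Mar}), the integral weight case was proved by Calegari, Dimitrov and Tang \cite{CDT}, and the scalar case has since been made quantitative \cite{Guo}. Division by $\eta$ extends their theorem to half-integral weight. It does not extend in this way to other weights, because the divisor \eqref{eq:eta} then has denominators of its own. What remained of (I) was therefore the assertion that no other weight can occur.

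We prove (I) in Theorem 3.2, in a stronger form. A single component suffices, the coefficients may lie in any number field, and nothing is assumed about the weight or the exponents.

There is a reason for the number $\frac12$. Deligne \cite{De} showed that for $g\ge2$ the finite-index subgroups of $\mathrm{Sp}_{2g}(\bbZ)$ have multiplier systems only in half-integral weight (see also \cite{FH}). His proof rests on Moore's description \cite{Mo} of the central extensions of adelic groups. No such restriction holds for $\Gamma$, which is virtually free. Our main point is that bounded denominators restore it. Translation by a rational number preserves bounded denominators, and with \cite{CDT} this forces the multiplier to be compatible with conjugation by all of $\SL_2(\bbQ)$. The multiplier then defines a central extension of the adelic group, and Moore's theorem applies.

Our second tool is reduction modulo $p$, where the poles of $E_2$ at the supersingular points detect the weight. This shows that the weight is rational in the first place (Theorem 3.1), and it identifies primes which must occur in the denominators (Theorem 3.3).

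We do \emph{not} prove (II), which remains open.

Section 2 fixes notation and lists what we quote. The proofs are in Section 3, and Section 4 has examples and open questions.

\section{Elementary remarks}

\subsection{Definitions}

We use the notation of \cite{Ga}. Thus $q=e^{2\pi\Ii\tau}$, $\Delta=\eta^{24}$, $J=E_4^3/\Delta$, and $E_k=1+\cdots$ is the Eisenstein series of weight $k$. Put
\[
\theta=q\frac{\mathrm d}{\mathrm dq}\,,\qquad \Der_w=\theta-\frac w{12}E_2\,,\qquad \nabla=\frac{E_4E_6}{\Delta}\Der_w\,.
\]
A \emph{vvmf} of weight $w\in\bbC$, rank $d$ and multiplier $\rho$ is a holomorphic map $\bbX:\bbH\to\bbC^d$, meromorphic at the cusp, with
\[
\bbX(\gamma\tau)=(c_\gamma\tau+d_\gamma)^w\rho(\gamma)\,\bbX(\tau)\qquad(\gamma\in\Gamma)\,.
\]
Here $(c_\gamma,d_\gamma)$ is the bottom row of $\gamma$, and $(\rho,w)$ is admissible in the sense of \cite[Definition 2.1]{Ga}. These vvmf form a space $\cM^!_w(\rho)$, which $\Der_w$ maps to $\cM^!_{w+2}(\rho)$ and $\nabla$ maps to itself. As in \cite{Ga}, the matrix $T=\rho\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ is always taken to be diagonal.

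By a \emph{component of weight $w$} we mean a nonzero component of such a vvmf. It has an expansion
\begin{equation}\label{eq:exp}
f(\tau)=q^\lambda\sum_{n\ge0}a_nq^n\,,\qquad a_0\ne0\,,
\end{equation}
and we call $\lambda\in\bbC$ its \emph{exponent}. A product of components is a component, of the tensor product.

Let $K\subset\bbC$ be a number field, and suppose all $a_n$ lie in $K$. Then $f$ has \emph{bounded denominators} if all $Na_n$ lie in $\cO_K$, for some integer $N>0$. It is \emph{$\fp$-bounded}, for a prime $\fp$ of $K$, if $\sup_n|a_n|_\fp<\infty$. We say a rational prime $p$ \emph{occurs} in $f$ if $f$ fails to be $\fp$-bounded for some $\fp$ above $p$. This does not depend on the choice of $K$.

A \emph{congruence form} of weight $w\in\frac12\bbZ$ is $\eta^{2w}$ times a weakly holomorphic modular function for some $\Gamma(N)$. For $w\in\bbZ$ this is the usual notion. A congruence form with coefficients in $K$ has bounded denominators (a standard consequence of \cite[Theorem 3.52]{Sh}).

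\subsection{Results we quote}

\head{Theorem A} \cite[Theorem 3.3(a), Proposition 3.5(a)]{Ga}\textbf{.}

\smallskip\noindent\textbf{(a)} \textit{$\cM^!_w(\rho)$ is a free $\bbC[J]$-module of rank $d$.}

\smallskip\noindent\textbf{(b)} \textit{Let $\sigma$ be a field automorphism of $\bbC$. Applying $\sigma$ to all exponents and coefficients of a vvmf $\bbX$ of weight $w$ gives a vvmf $\bbX^\sigma$ of weight $\sigma w$, for some multiplier with $T$ diagonal.}

\head{Theorem B} \cite[Theorem 1.0.1, Remark 6.3.1, \S7.3]{CDT}\textbf{.}

\smallskip\noindent\textbf{(a)} \textit{Let $h$ be a weakly holomorphic modular form of integral weight for a finite-index subgroup of $\Gamma$. If its expansion at $\Ii\infty$ has coefficients in a number field, with bounded denominators, then $h$ is a congruence form.}

\smallskip\noindent\textbf{(b)} \textit{If a component of a vvmf of integral weight, with $T$ semisimple, lies in $\bbZ[[q]]$, then it is a congruence form.}

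\medskip
(In (a), a pole at $\Ii\infty$ is removed by a power of $\Delta$.) Write $\bbA=\bbR\times\bbA_f$ for the adeles of $\bbQ$.

\head{Theorem C} \cite{Mo}, see also \cite{PR}\textbf{.} \textit{The classes of topological central extensions of $\SL_2(\bbA)$ by $\bbR/\bbZ$ which split over $\SL_2(\bbQ)$ form a group of order $2$.}

\medskip
This group is the \emph{metaplectic kernel}.

\subsection{Modular forms modulo $p$}

In this subsection all series are reduced modulo a prime $p$, and so lie in $\bbF_p((q))$. Note that $\theta J=-E_4^2E_6/\Delta$ is a unit of $\bbZ((q))$. Put
\[
t=\frac1{\theta J}\,,\qquad e=\frac{E_2}{\theta J}\,,\qquad G=\sum_{n\ge1}\sigma_1(n)\,q^n\,,
\]
so that $E_2=1-24G$.

\head{Lemma 2.1(a)} \textit{Let $p\ge13$. Then $e$ and $t^{(p-1)/2}$ lie in $\bbF_p(J)$. There are $\lfloor p/12\rfloor$ points of $\overline{\bbF}_p$ at each of which $e$ has a simple pole and $t^{(p-1)/2}$ has a simple zero.}

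\smallskip\noindent\textbf{(b)} \textit{For every $p$, the series $G^6/\Delta$ is not integral over $\bbF_p[J]$.}

\pf For $p\ge5$, let $A$ and $B$ be the reductions of $E_{p-1}$ and $E_{p+1}$, regarded as weighted homogeneous polynomials in $E_4,E_6$. By \cite[Theorem 2]{SD} their $q$-expansions are $1$ and $E_2$, the polynomial $A$ has no repeated factor, and $A$ is prime to $B$. It is also prime to $\Delta$, since its expansion has nonzero constant term. Recall that a weighted homogeneous polynomial of given weight is determined by its $q$-expansion.

For (a), factor $A$ over $\overline{\bbF}_p$ as $E_4^aE_6^b\prod_s(E_4^3-s\Delta)$ with $a,b\le1$. There are $\lfloor p/12\rfloor$ values $s$, and they are distinct and different from $0$ and $1728$. Now
\[
e=-\frac{B\Delta}{AE_4^2E_6}\,,\qquad t^{(p-1)/2}=A\,\Bigl(-\frac{\Delta}{E_4^2E_6}\Bigr)^{(p-1)/2}
\]
are quotients of weight 0, hence rational functions of $J$. Each $E_4^3-s\Delta$ divides $A$ once, and divides none of $B,E_4,E_6,\Delta$. This gives (a).

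For (b), take first $p\ge5$, and choose $\delta$ with $\delta^6=1/\Delta$. It is integral over $\bbF_p[J]$, because $\delta^{6(p-1)}=A^{12}/\Delta^{p-1}$ is a polynomial in $J$. If $G^6/\Delta$ were integral, then so would be $G\delta$, then $E_2\delta=\delta-24G\delta$, and then
\[
(E_2\delta)^6=\frac{B^6}{A^6\Delta}\in\bbF_p(J)\,.
\]
This function would thus be a polynomial in $J$, and $A$ would divide $B^6\Delta^n$ for some $n$. That is impossible.

For $p=2,3$ we have $E_4=1$, so $J=1/\Delta$. The classical congruence $\Delta\equiv\sum n\sigma_1(n)q^n$ (mod 6) gives $\Delta=\sum_{p\nmid n}\sigma_1(n)q^n$, where for $p=3$ we use that $3\mid\sigma_1(n)$ when $n\equiv2$ (mod 3). Since $\sigma_1(pn)\equiv\sigma_1(n)$ (mod $p$), we obtain
\[
G-G^p=1/J\,.
\]
Let $v$ be a valuation of $\bbF_p(J,G)$ with $v(J)=1$. Then $v(G)=-1/p$, so $v(JG^6)=1-6/p<0$. \qed

\section{The main results}

\subsection{The weight is algebraic}

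We begin by placing the weight and the exponent in the field of coefficients.

\head{Lemma 3.1.} \textit{If a component $f$ of weight $w$ and exponent $\lambda$ has coefficients in a number field $K$, then $w,\lambda\in K$.}

\pf Let $\mathcal R$ be the span of the holomorphic functions on $\bbH$ which are eigenfunctions of $\tau\mapsto\tau+1$. It is a ring, is closed under differentiation, and contains every component.

The powers of $\tau$ are linearly independent over $\mathcal R$. Indeed, a relation $\sum_j\tau^jR_j=0$ splits according to the generalised eigenspaces of $\tau\mapsto\tau+1$, so we may assume all $R_j$ have the same eigenvalue. Then $\sum_j(\tau+n)^jR_j(\tau)=0$ for all $n\in\bbZ$, and so every $R_j$ vanishes.

Let $\sigma$ be an automorphism of $\bbC$ fixing $K$, and put $\epsilon=\sigma\lambda-\lambda$. By Theorem A(b), $f^\sigma=q^\epsilon f$ is a component of weight $\sigma w$. Hence $f(-1/\tau)=\tau^wR_1(\tau)$ and $f^\sigma(-1/\tau)=\tau^{\sigma w}R_2(\tau)$ for nonzero $R_1,R_2\in\mathcal R$, and
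\[
R_2=\tau^{w-\sigma w}e^{-2\pi\Ii\epsilon/\tau}R_1\,.
\]
Taking logarithmic derivatives, we find
\[
\tau^2\,(R_2'R_1-R_1'R_2)=\bigl((w-\sigma w)\,\tau+2\pi\Ii\epsilon\bigr)R_1R_2\,.
\]
Comparing powers of $\tau$ gives $\sigma w=w$ and $\epsilon=0$. The fixed field of all such $\sigma$ is $K$. \qed

\medskip
The idea of conjugating by $\sigma$ is due to Anderson and Moore \cite{AM}. When all components have coefficients in $K$, the lemma is \cite[Proposition 3.5(b)]{Ga}.

\subsection{Irrational weights and exponents}

Lemma 3.1 leaves room for a weight such as $\sqrt2$. We exclude it by computing a $p$-curvature.

\head{Theorem 3.1.} \textit{Let $f$ be a component of weight $w$ and exponent $\lambda$, with coefficients in a number field $K$.}

\smallskip\noindent\textbf{(a)} \textit{For all but finitely many primes $\fp$ of $K$, if $f$ is $\fp$-bounded then the residues of $w$ and $\lambda$ modulo $\fp$ lie in the prime field.}

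\smallskip\noindent\textbf{(b)} \textit{If $w$ or $\lambda$ is irrational, then the primes occurring in $f$ have lower density at least $\frac12$.}

\pf By Lemma 3.1, $w,\lambda\in K$. Let $f$ belong to a vvmf $\bbX$ of rank $d$, and put
\[
\partial=\frac1{\theta J}\,\Der_w=-\frac{1}{J(J-1728)}\,\nabla\,.
\]
It obeys $\partial(r(J)h)=r'(J)h+r(J)\,\partial h$. By Theorem A(a), $\bbX,\nabla\bbX,\dots,\nabla^d\bbX$ are linearly dependent over $\bbC[J]$, and hence so are $f,\partial f,\dots,\partial^df$. These series lie in $q^\lambda K((q))$, so there is a relation
\begin{equation}\label{eq:ode}
\sum_{i=0}^m r_i(J)\,\partial^if=0\,,\qquad r_i\in\cO_K[J]\,,\quad r_m\ne0\,,\quad 1\le m\le d\,.
\end{equation}

Let $\fp$ lie above $p$ and have residue field $k$. After discarding finitely many $\fp$, we may assume that $w$ and $\lambda$ are $\fp$-integral, that $r_m$ is nonzero modulo $\fp$, and that
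\[
p>2d+1\,,\qquad \lfloor p/12\rfloor>\deg r_m\,.
\]
Suppose $f=q^\lambda g$ is $\fp$-bounded. Rescale it so that $g$ is $\fp$-integral with reduction $\bar g\ne0$. From now on we work in $k((q))$. There $\partial$ acts as $t\,(\theta+a)$ with $a=\lambda-\frac w{12}E_2$, and $\bar g$ satisfies \eqref{eq:ode}.

We compute $\partial^p$. Since $\theta^p=\theta$, for any $u\in k((q))$ the operator $(\theta+u)^p-(\theta+u)$ is multiplication by $u^p+\theta^{p-1}u-u$. This series vanishes for $u=E_2$, because $\theta+E_2$ kills $1/\Delta$. For $u=a$ it is therefore
\[
\alpha-\beta E_2^p\,,\qquad\text{where}\quad\alpha=\lambda^p-\lambda\,,\quad\beta=\tfrac1{12}(w^p-w)\,.
\]
The $p$-curvature of a connection is $p$-linear in the derivation \cite[\S5]{Ka}. The derivation $t\theta=\mathrm d/\mathrm dJ$ of $k((q))=k((1/J))$ has $p$th power zero. Hence $\partial^p$ is multiplication by
\begin{equation}\label{eq:psi}
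\psi=\alpha\,t^p-\beta\,e^p\,.
\end{equation}

Let $R=k[J,1/r_m]$, and let $V\ne0$ be the $R$-span of $\bar g,\partial\bar g,\dots,\partial^{m-1}\bar g$. By \eqref{eq:ode}, $\partial V\subseteq V$, and so $\psi V\subseteq V$. Thus $\psi$ is a root of a monic polynomial of degree $m$ over $R$.

By Lemma 2.1(a) and Eisenstein's criterion, $t$ has degree $(p-1)/2$ over $k(J)$. So does $t^p$, since $t^{p-1}\in k(J)$. As $e\in k(J)$ and $(p-1)/2>m$, equation \eqref{eq:psi} forces $\alpha=0$. Then $\psi=-\beta e^p$ lies in $k(J)$ and is integral over $R$, so it lies in $R$. But $e$ has more than $\deg r_m$ poles in $\overline{\bbF}_p$. Therefore $\beta=0$, which proves (a).

For (b), the primes which do not split completely in $\bbQ(w,\lambda)\ne\bbQ$ have density at least $\frac12$, by Chebotarev's theorem. Above all but finitely many of them is a prime $\fp$ modulo which $w$ or $\lambda$ lies outside the prime field. \qed

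\medskip
The use of $p$-curvature to prove that exponents are rational goes back to Katz \cite{Ka}. His theorem does not apply directly here, since $f$ is a solution of a differential equation in $J$ only after division by $\eta^{2w}$, and since $q^\lambda J^\lambda$ has denominators. These two factors account for the two terms of \eqref{eq:psi}.

\subsection{Central extensions}

Let $\widetilde{\SL}_2(\bbR)$ be the universal cover of $\SL_2(\bbR)$. Its elements are the pairs $x=(g,\ell)$, where $g\in\SL_2(\bbR)$ and $\ell$ is a holomorphic logarithm of $c_g\tau+d_g$ on $\bbH$. In weight $w$ it acts on functions from the right, by
\begin{equation}\label{eq:slash}
(f|x)(\tau)=e^{-w\ell(\tau)}f(g\tau)\,.
\end{equation}
The generator $z=(1,2\pi\Ii)$ of the fundamental group acts as the scalar $e^{-2\pi\Ii w}$.

For an integer $b\ge1$, let $H_b=\widetilde{\SL}_2(\bbR)/\langle z^b\rangle$ be the connected $b$-fold cover. Let $Z\cong\bbZ/b\bbZ$ be the kernel of $H_b\to\SL_2(\bbR)$, and let $E\subset H_b$ be the preimage of $\SL_2(\bbQ)$. For $N\ge3$ the group $\Gamma(N)$ is free, so it lifts to $E$ whatever $b$ is. The next lemma says that for $b>2$ no lift is compatible with conjugation.

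\head{Lemma 3.2.} \textit{Let $s:\Gamma(N)\to E$ be a homomorphism lifting the inclusion. Suppose that for each $x\in E$, with image $g\in\SL_2(\bbQ)$, there is a principal congruence subgroup on which}
\begin{equation}\label{eq:germ}
x^{-1}s(\gamma)\,x=s(g^{-1}\gamma g)\,.
\end{equation}
\textit{Then $b\le2$.}

\pf Extend $s$ to a section $\SL_2(\bbQ)\to E$ satisfying $s(g\gamma)=s(g)s(\gamma)$ for $\gamma\in\Gamma(N)$. Form the cocycle
\[
c(g,h)=s(g)\,s(h)\,s(gh)^{-1}\in Z\,.
\]
It depends on $h$ only through the coset $h\Gamma(N)$. Fix $h$, and choose $\Gamma(M)\subseteq\Gamma(N)\cap h\Gamma(N)h^{-1}$ on which \eqref{eq:germ} holds for $x=s(h)$. For $\gamma\in\Gamma(M)$ we get
\[
s(g\gamma)\,s(h)=s(g)\,s(h)\,s(h^{-1}\gamma h)\,,\qquad s(g\gamma h)=s(gh)\,s(h^{-1}\gamma h)\,,
\]
and so $c(g\gamma,h)=c(g,h)$.

By strong approximation, $\SL_2(\bbQ)/\Gamma(M)=\SL_2(\bbA_f)/U(M)$ for every $M$, where the open subgroup $U(M)$ is the closure of $\Gamma(M)$. The two invariance properties therefore show that $c$ extends to a locally constant function on $\SL_2(\bbA_f)^2$. By density the extension is a cocycle. It defines a topological central extension $E_f$ of $\SL_2(\bbA_f)$ by $Z$, in which the preimage of $\SL_2(\bbQ)$ is $E$.

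Now consider
\[
(H_b\times E_f)\big/\{(\zeta,\zeta):\zeta\in Z\}\,.
\]
This is a topological central extension of $\SL_2(\bbA)$ by $Z$, and the diagonal copy of $E$ splits it over $\SL_2(\bbQ)$. Push it out along a faithful character $\chi:Z\to\bbR/\bbZ$. By Theorem C, twice the resulting class is trivial. Restricting to $\SL_2(\bbR)$, we see that $2\chi$ extends to a continuous character of $H_b$. But $H_b$ is connected and semisimple, hence perfect. Thus $2\chi=0$, and $b\le2$. \qed

\medskip
This way of using Theorem C is taken from Deligne \cite{De}. In higher rank the compatibility \eqref{eq:germ} comes from the congruence subgroup property. For us it will come from the Fourier coefficients.

\subsection{Bounded denominators}

The essential case is that of a root of a congruence form.

\head{Proposition 3.1.} \textit{Let $w\in\bbQ$, and let $f$ be holomorphic on $\bbH$, with an expansion \eqref{eq:exp} having coefficients in a number field and bounded denominators. Suppose some power $f^n$ is a congruence form of weight $nw$. Then $w\in\frac12\bbZ$, and $f$ is a congruence form.}

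\pf The exponent of $f$ is rational, since that of $f^n$ is. We shall use the following fact three times.

\begin{itemize}
\item[$(*)$] Let $h\ne0$ be holomorphic on $\bbH$, with coefficients in a number field and bounded denominators, and let $k\in\bbZ$. If a power $h^m$ is a congruence form of weight $mk$, then $h$ is a congruence form of weight $k$.
\end{itemize}

Indeed, on a congruence subgroup fixing $h^m$, the function $h$ transforms in weight $k$ by a character of order dividing $m$. So $h$ is a modular form for a subgroup of finite index, and Theorem B(a) applies.

Let $b$ be the denominator of $w$. The action \eqref{eq:slash} factors through $H_b$, and $Z$ acts faithfully, by the $b$th roots of unity. By $(*)$, $F=f^b$ is a congruence form of integral weight $bw$, fixed by $\Gamma(N)$ say. Any lift of $\gamma\in\Gamma(N)$ multiplies $f$ by a $b$th root of unity, so exactly one lift $s(\gamma)\in E$ fixes $f$. The map $s$ is a homomorphism. We shall verify \eqref{eq:germ} for it.

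Let $\cF$ be the field of meromorphic functions on $\bbH$ which are invariant under some congruence subgroup. It is stable under $\SL_2(\bbQ)$. Hence
\[
P=\{g\in\SL_2(\bbQ)\;:\;(f|x)/f\in\cF\text{ for the lifts }x\in E\text{ of }g\}
\]
is a group. It contains $\Gamma(N)$.

The key point is that $P$ contains every rational translation. For $r\in\bbQ$, put
\[
h(\tau)=f(\tau+r)\,f(\tau)^{b-1}\,.
\]
Translation by $r$ multiplies each coefficient of $f$ by a root of unity of bounded order. So $h$ has coefficients in a number field, with bounded denominators. Moreover $h^b=F(\tau+r)F(\tau)^{b-1}$ is a congruence form of weight $b\cdot bw$. By $(*)$, $h$ is a congruence form of weight $bw$, and therefore
\[
f(\tau+r)/f(\tau)=h/F\in\cF\,.
\]

Thus $P$ contains all unipotent elements of $\SL_2(\bbQ)$ fixing $\infty$. Some element of $\Gamma(N)$ moves $\infty$ to a rational number, and a translation moves that number to $0$. So $P$ also contains all unipotent elements fixing $0$. These two subgroups generate $\SL_2(\bbQ)$, and hence $P=\SL_2(\bbQ)$.

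Now let $x\in E$ lie over $g$, and write $f|x=uf$ with $u\in\cF$. For $\gamma$ in a small enough principal congruence subgroup, both $\gamma$ and $\gamma'=g^{-1}\gamma g$ lie in $\Gamma(N)$, and $\gamma'$ fixes $u$. Then $s(\gamma')$ and $x^{-1}s(\gamma)x$ are two lifts of $\gamma'$, and both fix the nonzero function $f|x$. As $Z$ acts faithfully, they are equal. This is \eqref{eq:germ}, so Lemma 3.2 gives $b\le2$.

Since $2w\in\bbZ$, the function $f/\eta^{2w}$ has bounded denominators. A last application of $(*)$, with $k=0$, shows that it is a congruence form. \qed

\medskip
We can now prove the main theorem.

\head{Theorem 3.2.} \textit{Let $f$ be a component of a vvmf of any weight $w\in\bbC$, with coefficients in a number field $K$. Then $f$ has bounded denominators if and only if $w\in\frac12\bbZ$ and $f$ is a congruence form of weight $w$.}

\pf Sufficiency was recalled in Section 2.1. Suppose $f$ has bounded denominators. By Theorem 3.1(b), $w$ and $\lambda$ are rational. Choose $n\ge1$ with $nw,n\lambda\in\bbZ$. For suitable positive integers $C$ and $m$, the series $\varphi=C\Delta^mf^n$ lies in $\cO_K[[q]]$. It is a component of a vvmf $\bbY$ of integral weight.

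Extend each embedding of $K$ into $\bbC$ to an automorphism $\sigma$ of $\bbC$. By Theorem A(b), the vvmf $\bbY^\sigma$ all have the weight of $\bbY$. For $\xi\in\cO_K$, the series
\[
\varphi_\xi=\sum_\sigma\sigma(\xi)\,\varphi^\sigma
\]
lies in $\bbZ[[q]]$. Unless it is zero, it is a component of $\bigoplus_\sigma\bbY^\sigma$ after a change of basis within the $1$-eigenspace of $T$. So it is a congruence form, by Theorem B(b). The trace form of $K$ is nondegenerate, so $\varphi$ is a $K$-linear combination of the $\varphi_\xi$. Hence $f^n$ is a congruence form of weight $nw$, and Proposition 3.1 completes the proof. \qed

\head{Corollary 3.1.} \textit{Let $\bbX\in\cM^!_w(\rho)$ have linearly independent components, with coefficients in a number field and bounded denominators. Then $w\in\frac12\bbZ$, and $\ker\rho_0$ is a congruence subgroup. In particular, conjecture (I) is true. When $\rho$ is irreducible, the hypothesis on the coefficients is needed for one component only.}

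\pf By Theorem 3.2, some $\Gamma(N)$ fixes every component of $\bbX/\eta^{2w}$. By linear independence it lies in $\ker\rho_0$. When $\rho$ is irreducible, the $\Gamma$-translates of one component span them all, and $\Gamma(N)$ is normal. \qed

\subsection{Which primes occur}

When $w\notin\frac12\bbZ$, Theorem 3.2 says that there are denominators, but not where they are. For roots of congruence forms it does determine them completely.

\head{Corollary 3.2.} \textit{Let $w\in\bbQ$, and let $f$ be holomorphic on $\bbH$, with an expansion \eqref{eq:exp} over a number field $K$. Suppose some power $f^m$ is a congruence form of weight $mw\in\frac12\bbZ$, and take $m\ge1$ minimal. Then the primes occurring in $f$ are exactly the prime divisors of $m$. In particular, they include those dividing the denominator of $2w$.}

\pf Write $f^m=\eta^{2mw}u$, where $u$ is a modular function for $\Gamma(N)$ with $N\ge3$. Enlarge $K$ to contain the $N$th roots of unity. By the binomial series, the coefficients of $f$ are integral at all but finitely many primes.

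Let $\fp\nmid m$ lie above $p$. We claim $f$ is $\fp$-bounded. The weakly holomorphic modular functions for $\Gamma(N)$ with coefficients in $K$ form a Dedekind domain, the coordinate ring of the modular curve over $K$. The zeros of $u$ in $\bbH$ have multiplicities divisible by $m$, so $u$ generates the $m$th power of an ideal. This ring embeds in the principal ideal domain $\cO_\fp[[q^{1/N}]][1/p,1/q]$, where $\cO_\fp$ is the completion of $\cO_K$. There $u$ is an $m$th power times a unit. Every unit is a constant, times a power of $q$, times an element of $1+q^{1/N}\cO_\fp[[q^{1/N}]]$. The series $\eta^{2mw}$ has the same shape, and this last group is $m$-divisible. The claim follows.

Now let $p\mid m$, and put $h=f^{m/p}$. The same argument, applied to $h^p=f^m$, shows that $h$ is integral at almost all primes and bounded at all primes not above $p$. If $p$ did not occur in $f$, then $h$ would have bounded denominators. By Proposition 3.1 it would be a congruence form, contradicting the minimality of $m$. \qed

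\medskip
For integral weight, results of this kind go back to Kurth and Long \cite{KL}.

Our last theorem applies to multipliers of arbitrary image. It concerns one prime at a time, and uses neither Theorem B nor Theorem C. Note that the numbers $\lambda_i-\frac w{12}$ in it are the exponents of $\bbX/\eta^{2w}$.

\head{Theorem 3.3.} \textit{Let $w\in\bbQ$, and let $\bbX\in\cM^!_w(\rho)$ have linearly independent components $\bbX_i$, with exponents $\lambda_i$ and coefficients in a number field $K$. Let $\fp$ be a prime of $K$ dividing the denominator of $2w$, and suppose}
\begin{equation}\label{eq:tame}
\Bigl|\lambda_i-\frac w{12}\Bigr|_\fp\le|2w|_\fp\qquad\textit{for all }i\,.
\end{equation}
\textit{Then some component of $\bbX$ is not $\fp$-bounded.}

\pf The $\lambda_i$ lie in $K$ by Lemma 3.1. Let $\fp$ lie above $p$, let $\cO\subset K$ be its valuation ring and $k$ its residue field, and normalise $|p|_\fp=1/p$. The $\fp$-bounded series in $K((q))$ form a ring $\mathcal B$. The norm $\|\sum a_nq^n\|=\max|a_n|_\fp$ on $\mathcal B$ is multiplicative. On $K[J]$ it is the maximum of the absolute values of the coefficients, since the reduction of $J$ is transcendental over $k$. Define
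\[
M=\{\bbY\in\cM^!_w(\rho)\;:\;q^{-\lambda_i}\bbY_i\in\mathcal B\text{ and }\|q^{-\lambda_i}\bbY_i\|\le1\text{ for all }i\}\,.
\]
This is a module over $\cO[J]$. Suppose all components of $\bbX$ are $\fp$-bounded, so that $M\ne0$.

We first show that $M$ is finitely generated. Let $W$ be the determinant of the matrix with columns $\bbX,\nabla\bbX,\dots,\nabla^{d-1}\bbX$. It is a power of $E_4E_6/\Delta$ times the Wronskian of $\bbX$, so it is nonzero. For $\bbY\in M$, Cramer's rule gives
\[
\bbY=\sum_{l=0}^{d-1}\frac{W_l}{W}\,\nabla^l\bbX\,,
\]
where $W_l$ is obtained from $W$ by putting $\bbY$ in place of $\nabla^l\bbX$. Both $W_l$ and $W$ are weakly holomorphic, of weight $dw$ and multiplier $\det\rho$, and both lie in $q^{\sum\lambda_i}\mathcal B$. Hence $W_l/W\in K(J)$, and its poles are bounded by the zeros of $W$. So there is a nonzero $Q\in K[J]$, independent of $\bbY$, with $QW_l/W\in K[J]$. The norms of these polynomials are bounded independently of $\bbY\in M$. After rescaling $Q$, we find
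\[
M\subseteq Q^{-1}\sum_l\cO[J]\,\nabla^l\bbX\,.
\]
As $\cO[J]$ is Noetherian, $M$ is finitely generated.

Next consider the operator
\[
L=(2w)^{-6}\,\Delta^{-1}\,\Der_{w+10}\circ\cdots\circ\Der_{w+2}\circ\Der_w
\]
on $\cM^!_w(\rho)$. If we identify $q^{\lambda_i}\mathcal B$ with $\mathcal B$, then $(2w)^{-1}\Der_{w+2l}$ becomes
\[
\frac{\theta}{2w}+c_{il}+\Bigl(1+\frac{4l}{2w}\Bigr)G\,,\qquad\text{where}\quad c_{il}=\frac1{2w}\Bigl(\lambda_i-\frac w{12}-\frac l6\Bigr)\,.
\]
We have $|2w|_\fp\ge p\ge|1/6|_\fp$, so \eqref{eq:tame} gives $c_{il}\in\cO$. Thus $L$ preserves $M$. Modulo $\fp$, it multiplies the $i$th component by
\[
u_i=\Delta^{-1}\prod_{l=0}^5(c_{il}+G)\in k((q))\,.
\]

For some $i$, the reductions of the series $q^{-\lambda_i}\bbY_i$, $\bbY\in M$, are not all zero. They form a finitely generated $k[J]$-submodule of $k((q))$, stable under $u_i$. Hence $u_i$ is integral over $k[J]$.

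Choose $\delta$ with $\delta^6=1/\Delta$. We saw in the proof of Lemma 2.1 that $\delta$ is integral over $k[J]$ for $p\ge5$, and that $\delta^6=J$ for $p=2,3$. Now $G\delta$ is a root of the monic polynomial
\[
\prod_{l=0}^5(x+c_{il}\,\delta)-u_i\,,
\]
whose coefficients are integral. So $G^6/\Delta=(G\delta)^6$ is integral over $k[J]$, and hence over $\bbF_p[J]$. This contradicts Lemma 2.1(b). \qed

\section{The theorems in practice}

\subsection{One dimension}

For $f=\eta^{2w}$ with $w\in\bbQ$, the integer $m$ of Corollary 3.2 is the denominator of $2w$. The case $w=\frac12$ shows that the set $\frac12\bbZ$ in Theorem 3.2 cannot be made smaller.

Now let $h\ne0$ be any component of weight 0 with coefficients in a number field. Theorem 3.2 says that for $r\in\bbQ\setminus\bbZ$ the product
\[
h(\tau)\prod_{n\ge1}(1-q^n)^r
\]
never has bounded denominators. The cancellation can nevertheless be made to last as long as we like. For an odd prime $p$, the form $\eta(p^n\tau)^{2/p}$ has weight $1/p$, and its first $p^n$ coefficients are integers. So no test on a fixed number of coefficients could prove the theorem.

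\subsection{Two dimensions}

Consider the equation of Kaneko and Zagier \cite{KZ},
\[
\Der_{w+2}\Der_wf=\frac{w(w+2)}{144}\,E_4\,f\,.
\]
Suppose $w$ is algebraic and $(w+1)/6\notin\bbZ$. Then there are solutions $1+\cdots$ and $q^{(w+1)/6}(1+\cdots)$ with coefficients in $\bbQ(w)$, and they form a vvmf of weight $w$. By Theorem 3.2, both have unbounded denominators unless $2w\in\bbZ$.

When $w$ is rational, \eqref{eq:tame} holds at every prime $p\ge5$ dividing the denominator of $w$. Each such prime therefore occurs in at least one of the two solutions. The value $w=\frac15$ gives \eqref{eq:RR}, and by Corollary 3.2 the only prime occurring there is 5. For $w=\sqrt2$, Theorem 3.1(a) says that all but finitely many primes $p\equiv\pm3$ (mod 8) occur in both solutions.

\subsection{Further remarks}

Suppose the torus 1-point functions of a field of conformal weight $h$ form a vvmf of weight $h$, with $T$ diagonal. By Theorem 3.2, a nonzero one can be normalised to have integer coefficients only if $h\in\frac12\bbZ$. This uses nothing about the theory beyond modularity.

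We do not know whether \eqref{eq:tame} can be dropped from Theorem 3.3. By Corollary 3.2 it can be when $\ker\rho_0$ is a congruence subgroup.

Finally, we return to conjecture (II). If its statement is extended to coefficients in a number field, then Theorem 3.1 proves it whenever $\rho_0\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ has infinite order. By Lemma 3.1, that case does not arise for rational coefficients. In the remaining case, a vvmf with finitely many primes in its denominators gives a Fuchsian equation in $J$ whose $p$-curvature vanishes for almost all $p$. So (II) would follow from Grothendieck's $p$-curvature conjecture. The methods of this paper control the weight and the exponents, and give no information on the rest of the monodromy under that weaker hypothesis.

\end{document}
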